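\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathrm L}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Stratified Spaces with Lower Ricci Bounds are Ricci Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact $n$-dimensional stratified space with an iterated edge metric satisfies $\RCD(K,n)$ if and only if it is a measured Gromov-Hausdorff limit of closed Riemannian manifolds with Ricci curvature at least $K-o(1)$. These manifolds can be taken of dimension $n+2$, regardless of the depth of the singularities and of the topology of their links. The result extends to weighted spaces. The main tool is the behavior of the $N$-Ricci tensor under time changes.
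\end{abstract}

\maketitle

\section{Introduction}

Synthetic lower Ricci bounds \cite{Stu1,LV,AGS,EKS} pass to limits. Hence every measured Gromov-Hausdorff limit of Riemannian manifolds with $\Ric\ge K$ and dimension at most $N$, briefly every \emph{Ricci limit}, is an $\RCD(K,N)$ space. A basic open question asks for the converse: is every finite-dimensional $\RCD$ space a Ricci limit?

If the dimension may not drop in the limit, the answer is no. As observed by De Philippis, Mondino and Topping, the spherical suspension of $\R P^2$ satisfies $\RCD(2,3)$, whereas noncollapsed limits of $3$-manifolds are topological manifolds \cite{ST}. The real question therefore concerns collapsing sequences.

A large supply of test cases was provided by Bertrand, Ketterer, Mondello and Richard \cite{BKMR}, who determined which \emph{stratified spaces} are $\RCD$ spaces. Such a space looks like $\R^k\times C(\Sigma)$ along its $k$-dimensional stratum, and the link $\Sigma$ is again stratified. Links need not be spheres, boundaries, or even manifolds. We answer the question for these spaces, with the regularity specified in Definition \ref{def}.

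\begin{theorem}\label{main}
Let $X$ be a compact $n$-dimensional stratified space with regular part $(M,g)$, equipped with its normalized volume. For $K\in\R$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ satisfies $\RCD(K,n)$;
\item[(ii)] $\Ric\ge K$ on $M$, and all cone angles along the stratum of codimension two are at most $2\pi$;
\item[(iii)] $X$ is the measured Gromov-Hausdorff limit of closed Riemannian manifolds of dimension $n+2$, with normalized volumes, satisfying $\Ric\ge K-o(1)$.
\end{itemize}
\end{theorem}

The equivalence of (i) and (ii) is due to \cite{BKMR}. The new assertion is (iii). Neither its curvature bound nor its dimension depends on the singularities. For $K\ne0$ the term $o(1)$ can be removed by rescaling.

Theorem \ref{main} follows from a statement on diffusion operators. It shows that, if a convex boundary is admitted, an arbitrarily small increase of the dimension parameter is enough.

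\begin{theorem}\label{weighted}
Let $X$ be a compact weighted stratified space of dimension $n$, with measure $m=e^{-f}\vol$. Assume that $\Ric_N\ge K$ on its regular part for some $N\in[n,\infty)$ and that all cone angles are at most $2\pi$.
\begin{itemize}
\item[(a)] For every $N'>N$, the space $(X,m)$ is the measured Gromov-Hausdorff limit of smooth compact weighted $n$-manifolds with $\Ric_{N'}\ge K-o(1)$ and strictly convex, possibly empty, boundary.
\item[(b)] For every integer $p\ge2$ with $n+p>N$, the space $(X,m/m(X))$ is the limit of closed Riemannian $(n+p)$-manifolds with $\Ric\ge K-o(1)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
The following spaces are Gromov-Hausdorff limits of closed Riemannian $(n+2)$-manifolds:
\begin{itemize}
\item[(a)] every compact $n$-dimensional polyhedral space without boundary, made of simplices of constant curvature $\kappa$, which has curvature $\ge\kappa$ in the sense of Alexandrov; here $\Ric\ge(n-1)\kappa-o(1)$;
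\item[(b)] the metric cone over every compact stratified $\RCD(n-2,n-1)$ space of dimension $n-1\ge2$; here $\Ric>0$ and the convergence is pointed.
\end{itemize}
\end{corollary}

The proof does not fill in the links of codimension at least three. Instead, each such stratum is cut out, and the new boundary is made convex by one universal model which works for all links at once. Strata of codimension two are capped by discs. If all of this is done at a single scale $\eps$, the loss of curvature is at most $\eps^\beta d^{-2}$, where $d$ is the local length scale. This error is unbounded, but it is small as a quadratic form. One time change, governed by Sturm's formula \cite{Stu2}, then removes it on all strata simultaneously.

Several ingredients have precedents. Opening up a point by means of a concave warping function goes back to Sha and Yang \cite{SY}; a weighted version is due to Reiser and Tripaldi \cite{RT}. Related constructions for cones over smooth links appear in \cite{CN,HNW}. Expanding the flat directions toward the singular set is reminiscent of the examples of Pan and Wei \cite{PW}. Solutions of Schr\"odinger equations were used as time changes by Carron, Mondello and Tewodrose \cite{CMT}. Trading a weight for a sphere factor is Lott's construction \cite{Lot}. To our knowledge, no approximation theorem was available for iterated singularities with general links.

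We do not settle the question for arbitrary $\RCD$ spaces. Our spaces have no stratum of codimension one, and their conical asymptotics hold with derivatives, whereas \cite{BKMR} only requires $C^0$-asymptotics.

\tableofcontents

\section{Weighted Manifolds and Time Changes}

\subsection{The $N$-Ricci Tensor}
A weighted manifold $(M,g,f)$ of dimension $n\ge2$ carries the measure $m=e^{-f}\vol$ and the operator $\LL=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$. For $N>n$ put
$$\Ric_N=\Ric+\Hess f-\frac{df\otimes df}{N-n}.$$
For $N=n$ we require $f$ to be constant. The tensor $\Ric_N$ is nondecreasing in $N$. If $e^{-f}=u^q$, then $\Ric_{n+q}=\Ric-q\,u^{-1}\Hess u$. The second fundamental form $\II=\nabla\nu$ of a boundary refers to the outward unit normal $\nu$, and \emph{convex} means $\II\ge0$.

\subsection{Time Change}
The time change $\LL'=e^{-2w}\LL$ corresponds to
$$g'=e^{2w}g,\qquad f'=f+(n-2)w,\qquad m'=e^{2w}m.$$

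\begin{lemma}\label{tc}
Let $n<N<N'$ and $\Lambda\ge\max\big\{1,\frac{(N-2)(N'-2)}{N'-N}\big\}$. For a smooth function $v>0$, the time change with $w=\Lambda^{-1}\log v$ satisfies
$$\Ric'_{N'}\ge\Ric_N-\frac{\LL v}{\Lambda v}\,g,\qquad \II'=e^w\big(\II+(\partial_\nu w)\,g\big).$$
\end{lemma}

\begin{proof}
The formulas for a conformal change give the second assertion and
$$\Ric'+\mathrm{Hess}'f'=\Ric+\Hess f-(\LL w)g-(n-2)\,dw\otimes dw-dw\otimes df-df\otimes dw.$$
Completing the square in $df$ yields the estimate of \cite[Section 8.2]{Stu2},
$$\Ric'_{N'}\ge\Ric_N-(\LL w)\,g-\frac{(N-2)(N'-2)}{N'-N}\,dw\otimes dw.$$
It remains to use $-\LL w=-\LL v/(\Lambda v)+\Lambda|\nabla w|^2$.
\end{proof}

\subsection{Regularized Maxima}
Mollify the maximum function on $\R^l$ by an even kernel supported in $(-\tau,\tau)^l$. The result $\max_\tau$ is smooth and convex, and it lies between $\max$ and $\max+\tau$. Its partial derivatives $a_k$ are nonnegative and sum to $1$, and $a_k=0$ if the $k$-th variable is more than $2\tau$ below the maximum. Hence $\psi=\max_\tau(\psi_1,\dots,\psi_l)$ satisfies
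\begin{equation}\label{regmax}
\Hess\psi\ge\sum_k a_k\Hess\psi_k,\qquad d\psi\otimes d\psi\le\sum_k a_k\,d\psi_k\otimes d\psi_k.
\end{equation}

\section{Stratified Spaces}

\subsection{Iterated Edge Metrics}
As in \cite{ALMP}, we describe a stratified space through its resolution. Let $\hat M$ be a compact connected $n$-manifold with corners, with interior $M$ and boundary $H_0\cup\dots\cup H_{n-2}$. Each $H_k$ is a possibly empty disjoint union of embedded boundary hypersurfaces, with defining function $x_k$. On a neighborhood $U_k$ of $H_k$ we are given a map $\phi_k$ to a compact $k$-manifold with corners $Y_k$, such that $(\phi_k,x_k):U_k\to Y_k\times[0,x_*)$ is a fiber bundle with compact connected fibers.

These data are compatible in the following sense. There is a finite cover of $\hat M$ by coordinate \emph{boxes}. If the closure of a box meets exactly $H_{k_1},\dots,H_{k_l}$, with $k_1<\dots<k_l$, then its coordinates are
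$$(y_1,s_1,y_2,s_2,\dots,y_l,s_l,y_{l+1}),\qquad s_i=x_{k_i}.$$
Here the $y_i$ are possibly empty groups of variables, and $\phi_{k_i}$ is the projection onto the $k_i$ coordinates preceding $s_i$. We call these coordinates \emph{horizontal} for $s_i$, and those following $s_i$ \emph{vertical}. Each box carries the coframe
\begin{equation}\label{coframe}
dy_1,\ ds_1,\ s_1\,dy_2,\ s_1\,ds_2,\ s_1s_2\,dy_3,\ \dots,\ s_1\cdots s_l\,dy_{l+1}.
\end{equation}
We write $a=O(b)$ if $a$ and each of its iterated derivatives along the fields $\partial_y$ and $s_i\partial_{s_i}$ is bounded by a multiple of $b$.

\begin{definition}\label{def}
Let $g$ be a smooth metric and $f$ a smooth function on $M$, and let $G$ be the matrix of $g$ in the coframe \eqref{coframe}. Assume that in every box $G$, $G^{-1}$ and $f$ are $O(1)$ and that, for some $\gamma\in(0,1]$ and every $i$,
$$G=G^{(i)}+O(s_i^\gamma),\qquad f=f^{(i)}+O(s_i^\gamma),$$
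where
\begin{itemize}
\item $G^{(i)}$ is independent of $s_i$ and consists of three diagonal blocks, belonging to the horizontal variables, to $s_i$, and to the vertical variables;
\item the first two blocks and $f^{(i)}$ depend only on the horizontal variables.
\end{itemize}
Then the metric completion $X$ of $(M,g)$, with the measure $m=e^{-f}\vol$, is called a \emph{compact weighted stratified space}. We omit the word `weighted' if $f$ is constant.
\end{definition}

The interior $Y_k^\circ$ is the $k$-dimensional stratum. Its codimension is $c=n-k$. The \emph{link metric} $\kappa$ over a point of $Y_k^\circ$ is the limit, as $x_k\to0$, of the restriction of $x_k^{-2}|dx_k|^2g$ to the interior of the fiber. For $c=2$ the link is a circle, and its length is the \emph{cone angle}.

\begin{example}
Standard examples are polyhedral spaces without boundary, Riemannian orbifolds without mirrors, and K\"ahler-Einstein metrics with cone singularities along a smooth divisor; see \cite{BKMR,JMR}. The class is closed under spherical suspensions.
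\end{example}

Only the germ of $x_k$ at $H_k$ matters. After composing $x_k$ with a nondecreasing function which is the identity near $0$, we may assume that $x_k\le1$ and that $x_k$ is constant on every box whose closure misses $H_k$. If $H_k$ is empty we put $x_k=1$.

\subsection{Freezing the Coefficients}
Fix slightly smaller boxes which still cover $\hat M$. For $z\in M$ in one of them put $d_z=s_1(z)\cdots s_l(z)$. Center the coordinates at $z$, multiply each of them by the value at $z$ of its factor in \eqref{coframe}, and divide by $d_z$. We call a cube of small fixed size in these variables the \emph{scaled chart} at $z$. In scaled charts the metrics $d_z^{-2}g$ are uniformly positive definite and bounded with all derivatives.

\begin{lemma}\label{freeze}
Fix $i$. In the scaled chart at $z$ the following holds, with errors measured in $C^2$.
\begin{itemize}
\item[(i)] A function which is $O(1)$ and depends only on the horizontal variables for $s_i$ is constant up to an error $Cs_i(z)$.
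\item[(ii)] Up to an error $Cs_i(z)^\gamma$, the function $f$ is constant and $d_z^{-2}g$ equals
$$d_z^{-2}\big(g_0+A^2(ds_i^2+s_i^2\kappa)\big).$$
Here $g_0$ is a constant metric in the horizontal variables, $A>0$ is a constant, and $\kappa$ is the link metric over $\phi_{k_i}(z)$.
\end{itemize}
If $\Ric_N\ge K$ on $M$, then all links of a stratum of codimension $c$ satisfy $\Ric_\kappa\ge(c-2)\kappa$.
\end{lemma}

\begin{proof}
In the scaled chart, $y_j$ has derivatives of size $d_z/(s_1\cdots s_{j-1})$, and $\log s_j$ has derivatives of size $d_z/(s_1\cdots s_j)$. For horizontal variables both quantities are at most $s_i(z)$. This proves (i). For (ii), replace $G$ and $f$ by $G^{(i)}$ and $f^{(i)}$. Then freeze the horizontal variables, both in these functions and in the factors of \eqref{coframe}.

Finally, let $s_i(z)\to0$ with the other coordinates fixed. Then $d_z\to0$, and (ii) shows that the cone over $\kappa$ has nonnegative Ricci curvature. This is the last assertion.
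\end{proof}

\section{A Model for Codimension at Least Three}

The next result replaces the singular set of $\R^{n-c}\times C(\Sigma)$ by a convex boundary. It is essential that the functions involved do not depend on $\Sigma$.

\begin{proposition}\label{model}
Let $3\le c\le n<N_1$. There are $r_0>0$ and smooth functions $E\ge1$, $w\ge0$ and $\Phi$ on $[r_0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] $E=1$ for large $r$. The functions $w$, $\Phi$ and all their derivatives along $r\partial_r$ are bounded by multiples of $r^{-1/4}$.
\item[(ii)] Let $(\Sigma,\kappa)$ be any $(c-1)$-manifold, not necessarily complete, with $\Ric_\kappa\ge(c-2)\kappa$. Then the metric
$$e^{2w(r)}\big(g_{\R^{n-c}}+E(r)^2dr^2+r^2\kappa\big)$$
with weight $e^{-\Phi(r)}$ has $\Ric_{N_1}\ge0$, and the boundary $\{r=r_0\}$ is convex.
\end{itemize}
\end{proposition}

\begin{proof}
Put $q=(N_1-n)/2$, and take $\Lambda$ from Lemma \ref{tc} for the pair $n+q<N_1$. Consider the metric $g_{\R^{n-c}}+dt^2+h(t)^2\kappa$ with weight $u(t)^q$. Its tensor $\Ric_{n+q}$ is block diagonal and vanishes on $\R^{n-c}$. On unit vectors it equals
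\begin{equation}\label{radial}
-(c-1)\frac{h''}h-q\frac{u''}u
\end{equation}
in the direction of $t$, and it is at least
\begin{equation}\label{link}
(c-2)\frac{1-h'^2}{h^2}-\frac{h''}h-q\frac{h'u'}{hu}
\end{equation}
in the directions of $\Sigma$. Moreover $\LL t=H:=(c-1)h'/h+qu'/u$.

\emph{Step 1: the inner end.} Let $u>0$ be smooth and concave on $(3,\infty)$, equal to a multiple of $\sqrt{t-3}$ near $3$ and to $1$ on $[4,\infty)$. Let $h_0$ solve
$$(c-1)h_0''=-q\,\frac{u''}u\,h_0,\qquad h_0(t)=t\ \text{ for }t\ge4.$$
Then $h_0$ is convex and $h_0\ge t$. Since $-u''/u$ is not integrable at $3$, the derivative $h_0'$ has a largest zero $t_0\in(3,4)$.

On $[t_0,4]$ put $h=\sigma_0h_0$. Then \eqref{radial} vanishes. Since $c\ge3$, we can fix $\sigma_0\in(0,1)$ so small that \eqref{link} is positive. Furthermore $H'=-(c-1)(h'/h)^2-q(u'/u)^2\le0$, so that
$$H\ge H(4)=\frac{c-1}4\ge\frac3{2t}\qquad\text{on }[t_0,4].$$

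\emph{Step 2: opening the cone.} Put $\delta=1/(64n\Lambda)$. Extend $h$ to $[4,\infty)$ by $h'=\sigma$. Here $\sigma$ is smooth and nondecreasing, equals $\sigma_0$ near $4$ and $1$ on some interval $[T,\infty)$, and satisfies $t\sigma'\le\delta\sigma$. Integration gives $h\le t\sigma\le2h$. Hence $H\ge2/t$ and $0\le h''/h\le2\delta/t^2$. Altogether we have $H\ge3/(2t)$ on $[t_0,\infty)$ and
$$\Ric_{n+q}\ge-\frac1{32\Lambda t^2}\ \text{ for }t\le T,\qquad \Ric_{n+q}\ge0\ \text{ for }t\ge T.$$

\emph{Step 3: time change.} The function $v=1+(T/t)^{1/4}$ satisfies
$$\LL v=\frac{v-1}{t^2}\Big(\frac5{16}-\frac{tH}4\Big)\le-\frac{v-1}{16t^2},$$
and $v\ge2$ for $t\le T$. By Lemma \ref{tc}, the time change with $w=\Lambda^{-1}\log v$ has $\Ric_{N_1}\ge0$.

Consider the boundary of $\{t\ge t_1\}$ in the new metric. Up to a positive factor, its principal curvatures are $-w'$ and $-w'-h'/h$. Both are positive at $t_0$, hence also at some $t_1>t_0$. On $[t_1,\infty)$ we have $0<h'\le1$. Thus we may use $r=h(t)$ as a coordinate and put
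$$r_0=h(t_1),\qquad E=1/h',\qquad \Phi=-q\log u+(n-2)w.$$
Property (i) holds because $t-r$ is constant for large $t$.
\end{proof}

\section{Removal of the Singular Set}

From now on $X$ satisfies the assumptions of Theorem \ref{weighted}. Fix $N<N_1<N'$. The parameter $\eps>0$ is small, and constants $c_0,C>0$ do not depend on it. We put
$$d=\prod_{k=0}^{n-2}(x_k^2+\eps^2)^{1/2}.$$

\subsection{Codimension Two}
Write $x=x_{n-2}$, and let $2\pi\theta$ denote the cone angle. Then $\theta\le1$, and $\theta,\theta^{-1}$ are $O(1)$. The leading terms in Definition \ref{def} define on $Y_{n-2}^\circ$ a metric $g_Y$, a function $A=\lim|dx|^{-1}$ and a function $f_Y$.

Trivialize $U_{n-2}$ in the direction of $x$, and parametrize the circles proportionally to their arc length in the link metric. This identifies $U_{n-2}\cap M$ with a punctured disc bundle over $Y_{n-2}^\circ$, with structure group $O(2)$ and radial variable $x$. Patch the local angular forms by a partition of unity on $Y_{n-2}$ to obtain a connection form $\vartheta$, defined up to sign. In the coframe \eqref{coframe}, a change of the local angular coordinate alters the metric only by $O(x)$. Therefore
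\begin{equation}\label{edge}
g=g_Y+A^2\big(dx^2+\theta^2x^2\vartheta^2\big)+O(x^\gamma),\qquad f=f_Y+O(x^\gamma).
\end{equation}

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. With $F=\theta+(1-\theta)\chi(2x/\eps)$ define
\begin{align*}
g^{\rm cap}&=g_Y+A^2\big(F^2dx^2+\theta^2x^2\vartheta^2\big),\\
\hat g&=\chi(x/\eps)\,g+\big(1-\chi(x/\eps)\big)g^{\rm cap},\qquad
\hat f=\chi(x/\eps)f+\big(1-\chi(x/\eps)\big)f_Y.
\end{align*}
Near $x=0$ we have $F=\theta$. Thus $\hat g$ and $\hat f$ are smooth on the manifold $M^+=M\cup Y_{n-2}^\circ$ obtained by filling in the centers of the discs. So are $d$ and the $x_k$ with $k\le n-3$, the latter being functions of the base point. For fixed $\theta$, the disc $F^2dx^2+\theta^2x^2d\varphi^2$ has Gauss curvature
\begin{equation}\label{gauss}
\frac{\partial_xF}{xF^3}\ge0.
\end{equation}
This is where the bound on the cone angles enters.

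At points with $x\le3\eps$ we modify the scaled charts: we use Cartesian coordinates on the discs, and $\eps$ takes the place of $s_l(z)$. Lemma \ref{freeze}(i) remains true in these charts. By \eqref{edge}, wherever $x\le\sqrt\eps$ the pair $(\hat g,\hat f)$ agrees, up to a scaled $C^2$-error $C\eps^{\gamma/2}$, with the product of a flat space and a surface of nonnegative curvature, with constant weight.

\subsection{The Remaining Strata}
For each $k\le n-3$ with $H_k\neq\emptyset$, let $r_k,E_k,w_k,\Phi_k$ be the data of Proposition \ref{model} for $c=n-k$. We evaluate these functions at $x_k/\eps$. On the compact manifold with corners
$$W^0=\{z\in M^+:\ x_k(z)\ge\eps r_k\ \text{ for all these }k\}$$
define
\begin{equation}\label{geps}
g_\eps=e^{2\sum_kw_k}\Big(\hat g+\sum_k(E_k^2-1)\frac{dx_k^2}{|dx_k|^2_{\hat g}}\Big),\qquad f_\eps=\hat f+\sum_k\Phi_k.
\end{equation}
The $k$-th term in the bracket is supported in $\{x_k\le C\eps\}$, where $dx_k\neq0$. By construction:
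\begin{itemize}
\item[(P1)] The matrix of $g_\eps$ in the coframe \eqref{coframe}, its inverse, and $f_\eps$ are bounded uniformly in $\eps$. Moreover $g_\eps\ge\hat g$, and $(g_\eps,f_\eps)\to(g,f)$ locally smoothly on $M$.
\end{itemize}
On $W^0$ the scale of the scaled chart at $z$ is comparable to $d(z)$.

\begin{lemma}\label{error}
Put $b=\min\{\gamma/2,1/8\}$. Then $(g_\eps,f_\eps)$ satisfies
$$\Ric_{N_1}\ge K-C\eps^bd^{-2}\ \text{ on }W^0,\qquad \II\ge-C\eps^bd^{-1}\ \text{ on each face }\{x_k=\eps r_k\}.$$
\end{lemma}

\begin{proof}
Fix $z\in W^0$ and work in its scaled chart. There all the metrics below are uniformly positive definite and bounded in $C^2$. Hence an error $C\eps^b$ in $C^2$ changes $\Ric_{N_1}$ by at most $C\eps^bd^{-2}$, and it changes the second fundamental form of a coordinate hyperplane by at most $C\eps^bd^{-1}$.

If $x_k(z)>\sqrt\eps$, then the modification belonging to the index $k$ has size at most $C\eps^{1/8}$ near $z$. For $k\le n-3$ this is Proposition \ref{model}(i), and for $k=n-2$ there is no modification. If this applies to all $k$, the claim follows from $\Ric_{N_1}\ge\Ric_N\ge K$ for $(g,f)$.

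Otherwise let $j$ be the largest index with $x_j(z)\le\sqrt\eps$. The indices $k>j$ can be discarded, as just explained. For $k<j$, the functions $w_k,E_k,\Phi_k$ are $O(1)$ uniformly in $\eps$, and they depend only on variables which are horizontal for $x_j$. If $E_k\ne1$, then $x_k$ is itself one of these variables. By Lemma \ref{freeze}, up to an error $C\eps^{\gamma/2}$, the indices $k<j$ therefore only
\begin{itemize}
\item replace $g_0$ by another constant metric,
\item multiply the whole metric by a constant, and
\item add a constant to $f_\eps$.
\end{itemize}
Consequently $(g_\eps,f_\eps)$ is $C\eps^b$-close to one of two models. If $j\le n-3$, the model is a rescaled copy of the space in Proposition \ref{model}, with $r=x_j/\eps$. Its link satisfies the required bound by Lemma \ref{freeze}. If $j=n-2$, the model is the product of a flat space and a surface as in \eqref{gauss}, with constant weight.

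Both models have $\Ric_{N_1}\ge0$. Since $d(z)^2\le C\eps$, the term $K$ is absorbed by the error.

If $z$ lies on the $k$-th face, then $j\ge k$. For $j=k$ the face is convex in the model. For $j>k$ it is the preimage of a hyperplane in the flat factor, and so it is totally geodesic in the model.
\end{proof}

\subsection{Rounding the Corners}
Put $\psi_k=\exp\big(B(\eps r_k-x_k)\big)-1$. By Lemma \ref{error}, if $B=B(\eps)$ is large, then
$$\Hess\psi_k\ge-C\eps^bd^{-1}|\nabla\psi_k|\,g_\eps$$
on a neighborhood of the $k$-th face. Let $\psi$ be the regularized maximum of the $\psi_k$, with $\tau=\tau(\eps)$ very small, and put $W=\{\psi\le0\}\subset W^0$. If there are no faces, put $W=W^0$.

At a point of $\partial W$, the relevant forms $d\psi_k$ are multiples of distinct members of \eqref{coframe}. Thus (P1) gives $|\nabla\psi|\ge c_0\sum_ka_k|\nabla\psi_k|$. Hence $\partial W$ is smooth, and by \eqref{regmax} it satisfies $\II\ge-C\eps^bd^{-1}$. Fix $\beta\in(0,b)$. For small $\eps$ we have obtained
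\begin{equation}\label{errors}
\Ric_{N_1}\ge K-\eps^\beta d^{-2}\ \text{ on }W,\qquad \II>-\eps^\beta d^{-1}\ \text{ on }\partial W.
\end{equation}
The properties of $\max_\tau$ also yield:
\begin{itemize}
\item[(P2)] In each box, membership in $W$ depends only on the $s_i$ with $k_i\le n-3$, and it is preserved when any of them is increased. A coordinate line in the direction $s_i$ which meets $W$ lies in $W$ for $s_i\ge C\eps$.
\end{itemize}
In particular, in scaled charts $W$ is the epigraph of a function whose Lipschitz constant is bounded independently of $\eps$.

\section{Correction by a Time Change}

In this section all operators and norms refer to $(W,g_\eps,f_\eps)$. The weighted volume and boundary measures are denoted by $m_\eps$ and $\sigma_\eps$. We collect the errors in \eqref{errors} in the measure
$$\omega=\eps^\beta\big(d^{-2}m_\eps+d^{-1}\sigma_\eps\big).$$

\subsection{A Hardy Inequality}

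\begin{lemma}\label{hardy}
Put $\eta=\eps^{\beta/2}$. For small $\eps$ and all $\varphi\in H^1(W)$,
$$\int\varphi^2\,d\omega\le\eta\int\big(|\nabla\varphi|^2+\varphi^2\big)\,dm_\eps.$$
\end{lemma}

\begin{proof}
Cover $W$ by scaled charts with bounded overlap and apply the trace inequality for Lipschitz domains in each of them. This gives
$$\int d^{-1}\varphi^2\,d\sigma_\eps\le C\int\big(|\nabla\varphi|^2+d^{-2}\varphi^2\big)\,dm_\eps.$$
It thus suffices to show, in each box, that
\begin{equation}\label{log}
\int d^{-2}\varphi^2\,dm_\eps\le C|\log\eps|^{2n}\int\big(|\nabla\varphi|^2+\varphi^2\big)\,dm_\eps.
\end{equation}

Let $c\ge2$ and $0\le a\le s_*/2$, where $s_*>0$ is fixed. For a function $\zeta$ on $[a,s_*]$, the Cauchy-Schwarz inequality gives
$$\zeta(s)^2\le C\Big(1+\int_s^{s_*}t^{1-c}dt\Big)\int_a^{s_*}(\zeta'^2+\zeta^2)\,t^{c-1}dt.$$
Integrating in $s$, we obtain
\begin{equation}\label{oned}
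\int_a^{s_*}\frac{\zeta^2}{s^2+\eps^2}\,s^{c-1}ds\le C|\log\eps|^2\int_a^{s_*}(\zeta'^2+\zeta^2)\,s^{c-1}ds.
\end{equation}

By (P1), the density of $m_\eps$ in a box is comparable to $\prod_is_i^{\,n-k_i-1}$. Put $D_i=\prod_{j\le i}(s_j^2+\eps^2)^{1/2}$ and $D_0=1$. The field $\partial_{s_i}$ has length at most $CD_{i-1}$. By (P2) we may apply \eqref{oned} along its integral lines, with $c=n-k_i$. Hence
$$\int D_i^{-2}\varphi^2\,dm_\eps\le C|\log\eps|^2\int\big(|\nabla\varphi|^2+D_{i-1}^{-2}\varphi^2\big)\,dm_\eps.$$
Since $D_l$ is comparable to $d$, iteration proves \eqref{log}.
\end{proof}

\subsection{The Correcting Function}
Take $\Lambda$ from Lemma \ref{tc} for the pair $N_1<N'$, and put $\mu=\eta^{1/2}$.

\begin{proposition}\label{corr}
For small $\eps$ there is a smooth function $v\ge1$ on $W$ with
\begin{equation}\label{pde}
-\LL v+\mu(v-1)=\Lambda\eps^\beta d^{-2}v\ \text{ in }W,\qquad \partial_\nu v=\Lambda\eps^\beta d^{-1}v\ \text{ on }\partial W.
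\end{equation}
Moreover $\sup_W(v-1)\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
By Lemma \ref{hardy}, the form
$$Q(\varphi)=\int\big(|\nabla\varphi|^2+\mu\varphi^2\big)\,dm_\eps-\Lambda\int\varphi^2\,d\omega$$
is coercive on $H^1(W)$ for small $\eps$. Let $\zeta$ be the solution of
$$Q(\zeta,\varphi)=\Lambda\int\varphi\,d\omega\qquad\text{for all }\varphi\in H^1(W).$$
Testing with the negative part of $\zeta$ shows that $\zeta\ge0$. By elliptic regularity $v=1+\zeta$ is smooth, and it solves \eqref{pde}.

Fix $P>8n^2/\beta$ and put $s=\eta^{1/4}=\eps^{\beta/8}$. Test with $\zeta^{P-1}$ and use $\zeta^{P-1}\le s^{-1}\zeta^P+s^{P-1}$. This gives
$$\frac{4(P-1)}{P^2}\int|\nabla\zeta^{P/2}|^2dm_\eps+\mu\int\zeta^Pdm_\eps\le\Lambda(1+s^{-1})\int\zeta^Pd\omega+\Lambda s^{P-1}\omega(W).$$
We apply Lemma \ref{hardy} to $\zeta^{P/2}$ and to the constant $1$. Since $\eta/s=o(\mu)$, the first term on the right can be absorbed, and the second is at most $Cs^{P-1}\eta$. Therefore $\|\zeta\|_{L^P(m_\eps)}\le Cs$.

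In the scaled chart at $z\in W$, the function $\zeta$ solves a uniformly elliptic Robin problem on a uniformly Lipschitz domain. The coefficients are bounded, and the inhomogeneous terms are at most $C\eps^\beta$. Since $d\ge\eps^n$, the local boundedness estimate of De Giorgi and Moser yields
$$\zeta(z)\le C\,d(z)^{-n/P}\|\zeta\|_{L^P(m_\eps)}+C\eps^\beta\le C\eps^{\beta/8-n^2/P}+C\eps^\beta.$$
The right-hand side tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{weighted}(a)}
Let $(g'_\eps,f'_\eps)$ be the time change of $(g_\eps,f_\eps)$ with $w=\Lambda^{-1}\log v$. By \eqref{pde},
$$-\frac{\LL v}{\Lambda v}\ge\eps^\beta d^{-2}-\mu,\qquad \partial_\nu w=\eps^\beta d^{-1}.$$
Lemma \ref{tc} and \eqref{errors} show that $\partial W$ is strictly convex for $g'_\eps$ and that $\Ric'_{N'}\ge(K-\mu)g_\eps$. Since $w\to0$ uniformly, this means $\Ric'_{N'}\ge(K-o(1))g_\eps'$.

It remains to prove convergence. Define $\pi_\eps:W\to X$ to be the identity on $\{x_{n-2}\ge\sqrt\eps\}$. On the complement, let it act on the radial variable by the continuous function which vanishes on $[0,2\eps]$, is affine on $[2\eps,\sqrt\eps]$, and fixes $\sqrt\eps$. By \eqref{edge}, this map is $(1+o(1))$-Lipschitz with respect to $\hat g$. As $g'_\eps\ge\hat g$, the same holds with respect to $g_\eps'$.

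For small $t>0$ consider the compact set $M_t=\{z\in M: x_k(z)\ge t\text{ for all }k\}$. By (P1) and (P2), every point of $W$ can be joined to $M_t$ by a path of length at most $Ct$, obtained by increasing the coordinates $s_i$. The same is true in $X$.

Distances in $X$ between points of $M$ are infima of lengths of paths in $M$, and $g_\eps'\to g$ locally uniformly on $M$. Hence the distance of $g'_\eps$ is at most that of $X$ plus $o(1)$, uniformly on $M_t\times M_t$. Letting first $\eps\to0$ and then $t\to0$, we see that $\pi_\eps$ is an $o(1)$-Gromov-Hausdorff approximation.

Finally, the density of the weighted measure of $(W,g_\eps',f_\eps')$ with respect to $m$ is uniformly bounded, and it tends to $1$ locally uniformly on $M$. So the images of these measures under $\pi_\eps$ converge to $m$. \qed

\section{Approximation by Closed Manifolds}

\subsection{Trading the Weight for a Sphere}
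For closed $W$ the next lemma is contained in \cite{Lot}. At a convex boundary we let the spheres shrink to points.

\begin{lemma}\label{close}
Let $(W,g,f)$ be a compact weighted $n$-manifold with strictly convex boundary. Assume $\Ric_{n+p}>K$ for an integer $p\ge2$. Then $W$, with its normalized measure, is the measured Gromov-Hausdorff limit of closed $(n+p)$-manifolds with $\Ric>K$.
\end{lemma}

\begin{proof}
Let $\rho$ be a defining function of $\partial W$ which equals $s-s^2$ near $\partial W$, where $s$ is the distance to the boundary. There $\Hess\rho\le-c_0g$.

The weight $(B\sqrt\rho)^p$ has $\Ric_{n+p}\ge\Ric-\frac p{2\rho}\Hess\rho$, which exceeds $K$ where $\rho$ is small. Replace $f$ by the regularized maximum of $f$ and $-p\log(B\sqrt\rho)$, with $B$ large. By \eqref{regmax} this preserves $\Ric_{n+p}>K$. It decreases the weight, and does so only on an arbitrarily small neighborhood of $\partial W$. We may thus assume that the weight is $u^p$, with $u=B\sqrt\rho$ near $\partial W$.

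For $\lambda>0$ put $\Psi(z,\xi)=|\xi|^2-\lambda^2u(z)^2$. Then
$$Z_\lambda=\{\Psi=0\}\subset W\times\R^{p+1}$$
is a smooth closed hypersurface, with second fundamental form $\Hess\Psi/|\nabla\Psi|$. In the rest of the proof, constants do not depend on $\lambda$.

Near $\partial W$ we have
$$\Hess\Psi=2|d\xi|^2-\lambda^2B^2\Hess\rho,\qquad |\nabla\Psi|^2\le C\lambda^2(\rho+\lambda^2).$$
Thus all principal curvatures are at least $c_0\lambda^2/|\nabla\Psi|$, and at least $p\ge2$ of them are at least $2/|\nabla\Psi|$. The Gauss equation gives
$$\Ric\ge\frac{c_0}{\rho+\lambda^2}-C.$$
So $\Ric>K$ on $\{\rho\le\rho_0\}$ for some $\rho_0>0$ and all small $\lambda$.

Over $\{\rho\ge\rho_0\}$ the induced metric is the warped product
$$(g+\lambda^2du^2)+\lambda^2u^2g_{S^p}.$$
Its mixed Ricci curvatures vanish. The vertical ones are at least $(p-1)(\lambda u)^{-2}-C$. The horizontal part converges uniformly to $\Ric-p\,u^{-1}\Hess u>K$. Hence $\Ric>K$ on $Z_\lambda$ for small $\lambda$.

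As $\lambda\to0$, the projections $Z_\lambda\to W$ are Gromov-Hausdorff approximations. The image of the volume is proportional to $u^p(1+\lambda^2|\nabla u|^2)^{1/2}\vol$, which converges to $u^p\vol$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{weighted}(b)]
Apply part (a) with $N'=n+p$, then Lemma \ref{close}, and pass to a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (ii). Theorem \ref{weighted}(b) with $N=n$ and $p=2$ gives (iii). The weighted manifolds in Theorem \ref{weighted}(a) have convex boundary and therefore satisfy $\RCD(K-o(1),N')$. The $\RCD$ condition is closed under convergence of the spaces and of the parameters \cite{AGS,EKS}. Since $N'>n$ is arbitrary, (i) follows.

Conversely, each of (i) and (iii) implies $\RCD(K,n+2)$. On the smooth part $M$ this yields $\Ric\ge K$. At a point of the stratum of codimension two, the tangent cone is the product of $\R^{n-2}$ and a flat cone with the given angle. It satisfies $\RCD(0,n+2)$, and so it is essentially non-branching \cite{RS}. This excludes angles greater than $2\pi$.
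\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a), the regular part has $\Ric=(n-1)\kappa$, and the Alexandrov bound forces the cone angles to be at most $2\pi$. So Theorem \ref{main} applies.

In (b), the spherical suspension of the given space is stratified and satisfies (ii) of Theorem \ref{main} with $K=n-1$. It is therefore a limit of closed $(n+2)$-manifolds with positive Ricci curvature. The cone is its tangent cone at a pole, and a diagonal argument finishes the proof.
\end{proof}

\end{document}
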